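\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ft}{\mathcal F_{\tau,L,\eps}}
\newcommand{\FJ}{\tilde{\mathcal F}_{J,L,\eps}}
\newcommand{\Cs}{C^*_{\tau,\eps}}
\newcommand{\hs}{h^*_{\tau,\eps}}

\title{A short proof of the one-dimensionality of minimizers in large volume for a diffuse interface attractive/repulsive model}
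\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daneri and Runa proved that a Modica--Mortola energy in competition with a power-law repulsion has one-dimensional periodic minimizers, in a range of parameters that does not depend on the size of the periodic box. We give a short, self-contained proof of their theorem, for every dimension $d$ and every exponent $p\ge d+2$. Each slice of a competitor is cut where it crosses the level $1/2$, and the pieces are estimated separately. Symmetry breaking then follows from a single inequality, which bounds the overlap of low-energy pieces with different directions. The argument needs no $\Gamma$-convergence, no rigidity or stability theorem, no localization of the energy on cubes, and no result on the sharp interface problem.
\end{abstract}

\section{Introduction}

Let $d\ge1$, $p\ge d+2$ and $L,J,\eps>0$. The object of this paper is the free energy
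\begin{equation}\label{eq:FJ}
\FJ(u)=\frac{J}{L^d}\int_{[0,L)^d}\Big(3\eps\|\nabla u\|_1^2+\frac3\eps W(u)\Big)\dd x-\frac1{L^d}\int_{\R^d}\int_{[0,L)^d}|u(x+\zeta)-u(x)|^2K(\zeta)\dd x\dd\zeta
\end{equation}
of a $[0,L)^d$-periodic function $u\in W^{1,2}_{\rm loc}(\R^d;[0,1])$. Here $\|y\|_1=\sum_i|y_i|$, $W(t)=t^2(1-t)^2$ and $K(\zeta)=(1+\|\zeta\|_1)^{-p}$.

We take $J=J_c-\tau$ slightly below the critical value $J_c=\int|\zeta_1|K(\zeta)\dd\zeta$. With $\beta=p-d-1\ge1$, results are usually stated for the rescaled functional
\[
\Ft(u)=\tau^{-1-1/\beta}\,\tilde{\mathcal F}_{J_c-\tau,\,\tau^{-1/\beta}L,\,\eps}\big(u(\tau^{1/\beta}\,\cdot)\big).
\]
Let $\Cs\le0$ be the infimum of $\Ft(u)$ over all $L>0$ and all $L$-periodic one-dimensional functions $u(x)=g(x_i)$. A non-constant one-dimensional function attaining $\Cs$ is called \emph{optimal}. Its least period is an \emph{optimal period}, and any such period is denoted by $2\hs$. We say that $g(x_i)$ has \emph{width} $h$ if $g-\frac12$ vanishes exactly on a translate of $h\Z$ and is odd about each of its zeros. The least period of $g$ is then $2h$.

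Daneri, Kerschbaum and Runa \cite{DKR} identified the minimizers for $\tau$ and $\eps$ small depending on $L$. Daneri and Runa then removed the dependence on $L$.

\begin{theorem}[\cite{DRlarge}, Theorem 1.2]\label{thm:DR}
Let $d\ge1$ and $p\ge d+2$. There are $\bar\tau,\bar\eps>0$ with the following property. If $\tau<\bar\tau$, $\eps<\bar\eps$, $2\hs$ is an optimal period and $L=2k\hs$ with $k\in\N$, then the minimizers of $\Ft$ are optimal one-dimensional functions of width $\hs$.
\end{theorem}

We derive it from a lower bound that holds on every box.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $p\ge d+2$. There is $\bar\tau>0$ such that, for $0<\tau<\bar\tau$, $0<\eps\le1$ and $L>0$, every $[0,L)^d$-periodic $u\in W^{1,2}_{\rm loc}(\R^d;[0,1])$ satisfies
\[
\Ft(u)\ge\Cs.
\]
If equality holds and $\Cs<0$, then $u$ is an optimal one-dimensional function of width $h$, where $2h$ is an optimal period. If equality holds and $\Cs=0$, then $u\equiv0$ or $u\equiv1$.
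\end{theorem}

When $L=2k\hs$ the bound is attained by a non-constant function. Hence $\Cs<0$ and all minimizers are equality cases. This gives Theorem \ref{thm:DR} in the sense of \cite{DRlarge}, where $2\hs$ stands for any of the possibly several optimal periods. In Appendix \ref{app} we show in addition that the optimal period is unique for small $\eps$, so that $h$ is the very number $\hs$ used to define $L$. The proof of Theorem \ref{thm:main} does not use the appendix.

The existence of an optimal period has to be read as a hypothesis in Theorem \ref{thm:DR}. It holds exactly when $\Cs<0$, and this fails if $\tau\ll\eps^2$ (Remark \ref{rem:range}).

\subsection{Scientific context}

For sharp interfaces, striped ground states were obtained by Giuliani and Seiringer \cite{GS} on the lattice, for $p>2d$. In the continuum they were obtained by Daneri and Runa \cite{DR} for $p\ge d+2$, building on Goldman and Runa \cite{GR}. Kerschbaum \cite{Ker} reached slightly smaller exponents. Recently Reggiani \cite{Reg1,Reg2} proved the minimality of lamellae for the isotropic Ohta--Kawasaki and Yukawa energies, by comparison kernels and by a calibration. Those results concern two-valued functions and do not cover \eqref{eq:FJ}.

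For diffuse interfaces, the one-dimensional theory is due to Giuliani, Lebowitz and Lieb \cite{GLL1D}. The only earlier proof of Theorem \ref{thm:DR} known to us is the one in \cite{DRlarge}. It localizes the energy on cubes and classifies the cubes by their distance from stripes. It then combines a rigidity statement, obtained from \cite{DR} through $\Gamma$-convergence, with localized forms of the stability and one-dimensional estimates of \cite{DKR}.

The present proof has three steps.
\begin{itemize}
\item We cut each slice into \emph{cells} at the points where $u=\frac12$. The energy is at least the sum of the energies of the cells plus explicit nonnegative remainders (Section \ref{sec:dec}).
\item A cell of low energy is long, $u$ is close to $0$ or $1$ in its interior, and its energy per unit length is at least the optimal one (Section \ref{sec:lemmas}).
\item A competitor can therefore beat the optimal energy only if such cells overlap in different directions. An overlap forces a corner at each of many length scales, and the remainders pay for it (Section \ref{sec:proof}).
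\end{itemize}

Several ingredients come from earlier work, although everything we use is proved here. The splitting into slices and a nonnegative cross term is from \cite{GR,DR,DKR}. Inequality \eqref{eq:MM} is from \cite{DKR}, and our density $\Phi$ is the weighted slice density of that paper, minimized over the weight. The first bound in Lemma \ref{lem:energy} corresponds to the optimization in \cite[Section 6]{DKR}, with a direct comparison in place of Euler--Lagrange equations. Kernels depending on $\|\zeta\|_1$ are written as mixtures of exponentials in \cite{GLL11}. The bound by the sum over cells is the chessboard estimate of \cite{GLL1D}. We prove it by Dirichlet bracketing, whose link with reflection positivity is classical (see \cite{JR}), because we need its remainder. Charging energy to corners is an idea used in \cite{GS}, and the logarithmic divergence at $p=d+2$ is of the kind found in \cite{Bre,DR}. What we believe to be new is the reduction to the overlap inequality, Proposition \ref{prop:overlap}, and the proof of that inequality.

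\section{Notation and preliminaries}\label{sec:not}

Throughout, $0<\eps\le1$ and $\tau$ is small depending only on $d$ and $p$. The constants $c,C>0$, with or without indices, depend only on $d$ and $p$. We write $\T=\R^d/L\Z^d$, $y_i^\perp=y-y_ie_i$ and $\Delta_yv(x)=v(x+y)-v(x)$. Functions and sets on $\T$ are identified with their periodic lifts, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product over a period. Sobolev functions are taken absolutely continuous on almost every line parallel to an axis.

We work in the unscaled variables of \eqref{eq:FJ}, with $v=2u-1\in[-1,1]$. Put
\[
q(s)=\frac{1-s^2}2,\qquad m(s,\xi)=3\eps\xi^2+\frac3\eps q(s)^2,\qquad \gamma=-4\tau^{1+1/\beta}\Cs\ge0 .
\]
Then
\[
\Ecal(v):=4L^d\FJ(u)=J\int_\T m(v,\|\nabla v\|_1)\dd x-\int_{\R^d}\|\Delta_\zeta v\|^2_{L^2(\T)}K(\zeta)\dd\zeta ,
\]
and the inequality to be proved is $\Ecal(v)\ge-\gamma L^d$.

\medskip\noindent\textbf{The local term.} Define
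\[
\Phi(s,\xi)=6q(s)|\xi|+\frac3\eps\big(\eps|\xi|-q(s)\big)_+^2=m(s,\xi)-\frac3\eps\big(q(s)-\eps|\xi|\big)_+^2 .
\]
As a function of $|\xi|$, it is convex and vanishes exactly at $0$, so it is superadditive. Writing $\Phi_i=\Phi(v,\partial_iv)$ and $m_v=m(v,\|\nabla v\|_1)$, we obtain
\begin{equation}\label{eq:super}
\Phi_1+\dots+\Phi_d\le m_v .
\end{equation}
If $g$ is a function of one variable with values in $[-1,1]$, $x<y$ and $\Delta=|g(y)-g(x)|$, then
\begin{equation}\label{eq:MM}
\int_x^y\Phi(g,g')\ge\int_{1-\Delta}^13(1-s^2)\dd s=(3-\Delta)\Delta^2\ge\Delta^2 .
\end{equation}

\noindent\textbf{The nonlocal term.} For $\lambda>0$ let $P=(1-\lambda^{-2}\partial^2)^{-1}$ be the convolution with $\frac\lambda2e^{-\lambda|t|}$ on $\R$, and let $P_i$ be $P$ acting in the variable $x_i$. Since $\Gamma(p)K(\zeta)=\int_0^\infty\lambda^{p-1}e^{-\lambda}\prod_ie^{-\lambda|\zeta_i|}\dd\lambda$, we have
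\begin{equation}\label{eq:laplace}
\int_{\R^d}\|\Delta_\zeta v\|^2_{L^2(\T)}K(\zeta)\dd\zeta=\int_0^\infty\langle v,v-P_1\cdots P_dv\rangle\dd\mu(\lambda),\qquad \dd\mu=\frac{2^{d+1}}{\Gamma(p)}\lambda^\beta e^{-\lambda}\dd\lambda .
\end{equation}
The one-dimensional marginal of $K$ is $\widehat K(t)=\int\frac\lambda4e^{-\lambda|t|}\dd\mu=c(1+|t|)^{-\beta-2}$, and $J_c=\int_\R|t|\widehat K(t)\dd t$. Consequently, for $s\ge0$ and for $L$-periodic $g$,
\begin{equation}\label{eq:1d}
\int e^{-\lambda s}\,\frac{\dd\mu}\lambda=\frac{2J_c}{(1+s)^{\beta}},\qquad
\int\langle g,g-Pg\rangle\dd\mu=\int_\R\int_0^L|\Delta_tg|^2\widehat K(t)\dd x\dd t .
\end{equation}

\begin{definition}
A \emph{profile} of length $\ell$ is a function $f\in W^{1,2}_0((0,\ell);[0,1])$, $f\not\equiv0$. Let $\bar f$ be its odd $2\ell$-periodic extension. We set
\begin{gather*}
M(f)=\int_0^\ell\Phi(f,f'),\qquad N_\lambda(f)=\int_0^\ell f\,(f-P\bar f),\qquad N(f)=\int N_\lambda(f)\dd\mu,\\
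E(f)=J\int_0^\ell m(f,f')-N(f),\qquad E_0(f)=JM(f)-N(f)\le E(f).
\end{gather*}
\end{definition}

By symmetry, $P\bar f$ is the solution of $w-\lambda^{-2}w''=f$ with $w(0)=w(\ell)=0$. Moreover $E(f)/\ell$ is the value of $\Ecal$ per unit volume at $\bar f(x_1)$. Thus the definition of $\gamma$ gives
\begin{equation}\label{eq:gamma}
E(f)\ge-\gamma\ell .
\end{equation}

\section{Decomposition of the functional}\label{sec:dec}

Consider a line of $\T$ parallel to $e_i$. If $v$ vanishes somewhere on it, we call the components $Z$ of $\{v\ne0\}$ in this line \emph{cells} of direction $e_i$. The restriction of $|v|$ to $Z$ is a profile of length $|Z|$, and $E_0(Z)$ denotes the value of $E_0$ on it. For a function $\varphi$ of the cells we write
\[
\Scal_i[\varphi(Z)]=\int_{[0,L)^{d-1}}\sum_{Z\subset x_i^\perp+\R e_i}\varphi(Z)\dd x_i^\perp .
\]
Let $\Omega_i$ be the union of the lines parallel to $e_i$ on which $v$ has no zero. The two main remainders are
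\begin{align*}
I_\lambda&=\sum_i\langle v,v-P_iv\rangle-\langle v,v-P_1\cdots P_dv\rangle,\\
D_\lambda&=\sum_i\Scal_i\Big[\frac{\tanh(\lambda|Z|)}{\lambda}\max_{z\in\partial Z}|P_iv(z)|^2\Big].
\end{align*}
The first controls mixed differences of $v$. The second measures how far the slices are from being odd about the endpoints of their cells.

\begin{lemma}\label{lem:dec}
We have
\begin{equation}\label{eq:dec}
\Ecal(v)\ge\sum_i\Big(\Scal_i[E_0(Z)]+\tau\int_{\Omega_i}\Phi_i\Big)+J\int_\T\Big(m_v-\sum_i\Phi_i\Big)+\int(D_\lambda+I_\lambda)\dd\mu .
\end{equation}
Furthermore $I_\lambda\ge0$, with equality only if $v=\sum_ig_i(x_i)$, and for $r=3/\lambda$
\begin{equation}\label{eq:mixed}
\|\Delta_y\Delta_{re_i}v\|^2_{L^2(\T)}\le CI_\lambda\qquad\text{whenever }y\perp e_i,\ \|y\|_\infty\le r .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{eq:laplace},
\[
\Ecal(v)=\sum_i\Big(J\int_\T\Phi_i-\int\langle v,v-P_iv\rangle\dd\mu\Big)+J\int_\T\Big(m_v-\sum_i\Phi_i\Big)+\int I_\lambda\dd\mu .
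\]
We estimate the first sum one slice $g$ at a time. If $g$ has no zero, then $\Delta\le1$ in \eqref{eq:MM}. So \eqref{eq:1d} gives $\int\langle g,g-Pg\rangle\dd\mu\le\frac12J_c\int_0^L\Phi(g,g')$, and we use $J-\frac12J_c\ge\tau$.

If $g$ has a zero, let $w=Pg$ and $\|w\|_Z^2=\int_Z(w^2+\lambda^{-2}w'^2)$. On a cell $Z$ let $w_Z\in W_0^{1,2}(Z)$ solve $w_Z-\lambda^{-2}w_Z''=g$. Then $w-w_Z$ solves the homogeneous equation, so it is orthogonal to $w_Z$ for $\|\cdot\|_Z$. Hence
\[
\langle g,w\rangle=\int_0^L(w^2+\lambda^{-2}w'^2)\ge\sum_Z\|w\|_Z^2=\sum_Z\Big(\int_Zgw_Z+\|w-w_Z\|_Z^2\Big).
\]
Among functions on $Z=(0,\ell)$ equal to $1$ at $0$, the least value of $\|\cdot\|^2_Z$ is $\lambda^{-1}\tanh(\lambda\ell)$, attained by $\cosh(\lambda(\ell-x))/\cosh(\lambda\ell)$. Since $w-w_Z=w$ on $\partial Z$, we get
\[
\langle g,g-Pg\rangle\le\sum_Z\Big(N_\lambda\big(|g|_{|Z}\big)-\frac{\tanh(\lambda|Z|)}\lambda\max_{\partial Z}w^2\Big).
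\]
Integrating in $\mu$ and over the slices gives \eqref{eq:dec}.

\textbf{Step 2.} The Fourier symbol of $1-P_i$ is $\theta_i=\xi_i^2/(\lambda^2+\xi_i^2)\in[0,1)$. The symbol of $I_\lambda$ is therefore $\sum_k\theta_k-1+\prod_k(1-\theta_k)$. It vanishes if $d=1$. In general it is nondecreasing in each $\theta_k$, hence at least $\theta_i\theta_j$ for all $i\ne j$. So $I_\lambda\ge0$, and $I_\lambda=0$ confines the spectrum of $v$ to the coordinate axes. For $|s|\le r$, the squared modulus of the symbol of $\Delta_{se_j}$ is at most $\min\{4,9\xi_j^2/\lambda^2\}\le13\theta_j$. This proves \eqref{eq:mixed} for $y=se_j$, and the triangle inequality gives the general case.
\end{proof}

\section{Preliminary lemmas}\label{sec:lemmas}

All statements in this section are about a single profile. We first describe the profiles of low energy.

\begin{lemma}\label{lem:shape}
Every profile satisfies $E_0(f)\ge-\tau M(f)$. If $E_0(f)<\tau M(f)$, then
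\[
M(f)\le9,\qquad \ell\ge c\tau^{-1/\beta},\qquad f\ge0.9\ \text{ on }[1,\ell-1].
\]
\end{lemma}

\begin{proof}
Write $M=M(f)>0$ and $N=N(f)$. On $(-\ell,\ell)\times(0,\infty)$ consider the measure $\dd\pi=\widehat K(t)\dd x\dd t$ and the functions
\[
\Delta(x,t)=|\bar f(x+t)-\bar f(x)|,\qquad H(x,t)=\int_x^{x+t}\Phi(\bar f,\bar f').
\]
We have $\int_{-\ell}^\ell H\dd x=2tM$, so $\int H\dd\pi=J_cM$. Also $\int\Delta^2\dd\pi=N$ by \eqref{eq:1d}. Thus $E_0(f)+\tau M=\int(H-\Delta^2)\dd\pi$, and the integrand is nonnegative by \eqref{eq:MM}. This proves the first claim. If $E_0(f)<\tau M$, it also shows that
\begin{equation}\label{eq:G}
\int_GH\dd\pi\le42\tau M,\qquad\text{where } G=\{H\ge1.05\,\Delta^2\}.
\end{equation}

If $(x,x+t)$ does not meet $\ell\Z$, then $\Delta\le1$ and $H\ge2\Delta^2$ by \eqref{eq:MM}. The other pairs $(x,t)$ have $\pi$-measure at most $J_c$. Hence $(J_c-2\tau)M<N\le\frac12J_cM+4J_c$, which gives $M\le9$.

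If $t\ge2\ell$, then $H\ge2M\ge8(\max f)^2\ge2\Delta^2$. So \eqref{eq:G} gives $\int_{2\ell}^\infty t\widehat K\dd t\le21\tau$, and therefore $\ell\ge c\tau^{-1/\beta}\ge2$.

Let $I=[\frac14,\ell-\frac14]$. An interval of length $t<\frac14$ that meets $I$ does not meet $\ell\Z$, so the corresponding pair lies in $G$. By \eqref{eq:G}, $\int_I\Phi(f,f')\le C\tau$. By \eqref{eq:MM}, the oscillation of $f$ on $I$ is then at most $0.05$. Suppose that $f<0.9$ somewhere in $I$, so that $f\le0.95$ on $I$. For $\frac12<t<1$, one of $x$ and $x+t$ is at distance at least $\frac14$ from $\ell\Z$. Then $\Delta\le1.95$, and $(x,t)\in G$ by \eqref{eq:MM}. Now \eqref{eq:G} gives $\int_{1/2}^1t\widehat K\dd t\le21\tau$, which is false for small $\tau$.
\end{proof}

We say that a profile has \emph{flanks} $a,b$ if $\{f>t\}=(a(t),\ell-b(t))\neq\emptyset$ for all $0\le t<1$. The functions $a,b$ are then nondecreasing. For such profiles the nonlocal term is explicit.

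\begin{lemma}\label{lem:flanks}
Let $f$ have length $\ell$ and flanks $a,b$.
\begin{enumerate}[(i)]
\item If $\tilde f$ has length $\ell$ and flanks $\tilde a,\tilde b$, with $a-\tilde a$ and $b-\tilde b$ nonnegative and nondecreasing, then $N(\tilde f)\ge N(f)$.
\item Let $X=\int_0^1\cosh(\lambda a)\dd t$ and $Y=\int_0^1\cosh(\lambda b)\dd t$. Then $\lambda N_\lambda(f)=S-T(\ell)$, where $S$ depends only on $\lambda,a,b$, and $e^{-\lambda\ell}\le T(\ell)\le4XYe^{-\lambda\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=\lambda\ell$, $a_t=\lambda a(t)$ and $b_t=\lambda b(t)$. Integrating by parts, $N_\lambda(f)=\lambda^{-2}\int_0^\ell f'\,P(\bar f')$. On even $2\ell$-periodic functions, such as $\bar f'$, the operator $P$ acts through the Neumann Green function of $(0,\ell)$, which for $x\le y$ equals $\lambda\cosh(\lambda x)\cosh(\Lambda-\lambda y)/\sinh\Lambda$. The measure $f'\dd x$ is the image of $\dd t$ under $a$ minus its image under $\ell-b$. Therefore $\lambda N_\lambda(f)=2\iint_{0<s<t<1}B\dd s\dd t$, where
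\[
B\sinh\Lambda=\cosh a_s\cosh(\Lambda-a_t)+\cosh b_s\cosh(\Lambda-b_t)-\cosh a_s\cosh b_t-\cosh a_t\cosh b_s .
\]
Since $0\le a_s\le a_t\le\Lambda$,
\begin{equation}\label{eq:dB}
\begin{aligned}
\frac{\partial B}{\partial a_t}&=-\frac{\cosh a_s\sinh(\Lambda-a_t)+\sinh a_t\cosh b_s}{\sinh\Lambda}\le-\frac{\cosh(\Lambda/2-a_t)}{\cosh(\Lambda/2)}\le-e^{-a_t},\\
\frac{\partial B}{\partial a_s}+\frac{\partial B}{\partial a_t}&=\frac{\sinh(a_s+a_t-\Lambda)-\sinh a_s\cosh b_t-\sinh a_t\cosh b_s}{\sinh\Lambda}\le0 .
\end{aligned}
\end{equation}
So $B$ is nonincreasing in each of the variables $a_s$ and $a_t-a_s$, and likewise for $b$. This proves (i).

The identity $\cosh(\Lambda-x)=e^{-x}\sinh\Lambda+e^{-\Lambda}\cosh x$ gives the formula in (ii), with
\begin{equation}\label{eq:ST}
S=2\iint_{s<t}\big(e^{-a_t}\cosh a_s+e^{-b_t}\cosh b_s\big)\dd s\dd t,\qquad T(\ell)=\frac{4XY}{e^\Lambda+1}-\frac{2(X-Y)^2}{e^{2\Lambda}-1}.
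\end{equation}
The upper bound on $T$ is clear. As $X,Y\in[1,e^\Lambda]$, we have $(X-Y)^2\le XY(e^\Lambda-1)$. Hence $T\ge2XY/(e^\Lambda+1)\ge e^{-\Lambda}$.
\end{proof}

Next we bound $E_0$ from below. We modify the profile until $E_0$ and $E$ almost agree, and then apply \eqref{eq:gamma}.

\begin{lemma}\label{lem:energy}
Let $f$ be a profile of length $\ell$ and let $\kappa=\max f$. Then
\begin{equation}\label{eq:energy}
\kappa^{-2}E_0(f)\ge-\gamma\ell\qquad\text{and}\qquad \kappa^{-2}E_0(f)\ge\frac{2J_c}{(1+\ell)^\beta}-\gamma h-\frac C{h^\beta}\quad\text{for all }h\ge C .
\end{equation}
\end{lemma}

\begin{proof}
Since $E_0$ is continuous in $W^{1,2}$, we may assume that $f$ is piecewise affine.

\textbf{Step 1: raising the maximum.} As a function of $(q,\xi)$, $\Phi$ is $2$-homogeneous and nondecreasing in $q$. Also $q(f/\kappa)\le q(f)/\kappa$. Hence $E_0(f/\kappa)\le\kappa^{-2}E_0(f)$, and we may assume $\kappa=1$.

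\textbf{Step 2: filling the valleys.} Let $\tilde f(x)=\min\{\max_{[0,x]}f,\max_{[x,\ell]}f\}\ge f$. This profile has flanks, and it is constant on each component of $V=\{f<\tilde f\}$. Put $\phi=(1-f)^2-(1-\tilde f)^2\ge0$. We claim that, for $x<y$,
\begin{equation}\label{eq:valley}
(f(x)-f(y))^2-(\tilde f(x)-\tilde f(y))^2\le\int_x^y|\phi'| .
\end{equation}
If $x,y$ lie in one component of $V$, the left side is at most $|\phi(x)-\phi(y)|$. Otherwise $\phi$ vanishes somewhere in $[x,y]$, and the left side is at most $\phi(x)+\phi(y)$, because $1-f\ge1-\tilde f\ge0$. This proves the claim.

Let $k$ be the Dirichlet Green function of $1-\lambda^{-2}\partial^2$ on $(0,\ell)$. Then $0\le k(x,y)\le\frac\lambda2e^{-\lambda|x-y|}$ and
\[
N_\lambda(f)=\frac12\iint k(x,y)(f(x)-f(y))^2\dd x\dd y+\int\Big(1-\int k(x,y)\dd y\Big)f(x)^2\dd x .
\]
So \eqref{eq:valley} gives $N_\lambda(f)-N_\lambda(\tilde f)\le\frac1{2\lambda}\int|\phi'|$. Since $|\phi'|=2(1-f)|f'|\chi_V\le\frac23\Phi(f,f')\chi_V$, we obtain
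\begin{equation}\label{eq:fill}
E_0(f)\ge E_0(\tilde f)+\big(J-\tfrac23J_c\big)\int_V\Phi(f,f')\ge E_0(\tilde f).
\end{equation}
We may thus assume that $f$ has flanks $a,b$. They are piecewise affine, possibly with upward jumps.

\textbf{Step 3: steepening the flanks.} For $\delta>0$ put
\[
\tilde a(t)=\int_0^t\min\Big\{a'(s),\frac\eps{q(s)+\delta}\Big\}\dd s\le2\log\Big(1+\frac1{2\delta}\Big),
\]
and define $\tilde b$ in the same way. For $h\ge\tilde a(1)+\tilde b(1)$, let $f_h$ be the profile of length $h$ with flanks $\tilde a,\tilde b$. It equals $1$ between the flanks, where $m=0$.

The left flank contributes $\int_0^13(\eps/\tilde a'+q^2\tilde a'/\eps)\dd t$ to $\int m(f_h,f_h')$, and $\int_0^1a'\,\Phi(t,1/a')\dd t$ to $M(f)$. The two integrands agree where $\tilde a'=a'$. Elsewhere the first is at most $6q+3\delta$ and the second is at least $6q$. The same holds on the right, so $\int m(f_h,f_h')\le M(f)+6\delta$. By Lemma \ref{lem:flanks}(i),
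\begin{equation}\label{eq:steep}
E_0(f)\ge E(f_\ell)-6J\delta .
\end{equation}
Applying \eqref{eq:gamma} and letting $\delta\to0$ proves the first bound.

For the second, take $\delta=h^{-\beta}$. If $h\ge C$, then $\tilde a,\tilde b\le h/4$, so that $XY\le e^{\lambda h/2}$ for these flanks. By Lemma \ref{lem:flanks}(ii), \eqref{eq:gamma} and \eqref{eq:1d},
\[
E(f_\ell)=E(f_h)+\int\big(T(\ell)-T(h)\big)\frac{\dd\mu}\lambda\ge-\gamma h+\frac{2J_c}{(1+\ell)^\beta}-\frac{8J_c}{(1+h/2)^\beta}.
\]
Together with \eqref{eq:steep}, this ends the proof.
\end{proof}

When $\gamma>0$, the relevant length scale is $R=\gamma^{-1/(\beta+1)}$.

\begin{corollary}\label{cor:active}
Let $\gamma>0$. There are $c_0,c_1,C_1$ such that $\sigma:=c_0R^{-\beta}\le\tau$, and such that every profile with $E_0(f)<\sigma M(f)$ satisfies
\begin{equation}\label{eq:active}
\ell\ge c_1R,\qquad f\ge0.9\ \text{ on }[1,\ell-1],\qquad E_0(f)\ge-\gamma\min\{\ell,C_1R\}.
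\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:shape}, a profile with $E_0(f)<0$ has $E_0(f)\ge-9\tau\ge-C\tau^{1+1/\beta}\ell$. Lemma \ref{lem:dec} then gives $\gamma\le C\tau^{1+1/\beta}$, that is, $c_0R^{-\beta}\le\tau$. In particular $R$ is large.

If $E_0(f)<\sigma M(f)$, Lemma \ref{lem:shape} applies. It gives the second property and $E_0(f)<9\sigma$. Since $\gamma R=R^{-\beta}$, the choice $h=R$ in \eqref{eq:energy} gives
\[
\kappa^{-2}E_0(f)\ge2J_c(1+\ell)^{-\beta}-C_1R^{-\beta},\qquad 0.9\le\kappa\le1 .
\]
Hence $\ell\ge c_1R$ and $E_0(f)\ge-\gamma C_1R$. The bound $E_0(f)\ge-\gamma\ell$ is contained in \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose first that $\gamma=0$. Letting $h\to\infty$ in \eqref{eq:energy} shows that $E_0(Z)>0$ for every cell. So \eqref{eq:dec} and \eqref{eq:super} give $\Ecal(v)\ge0$. In case of equality, almost every slice is constant and $m_v=0$. Thus $v\equiv1$ or $v\equiv-1$.

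From now on $\gamma>0$. By Corollary \ref{cor:active} we have $R\ge c\tau^{-1/\beta}$, so the choice of $\bar\tau$ makes $R$ as large as we wish, uniformly in $\eps$ and $L$.

Call a cell \emph{active} if its profile satisfies $E_0<\sigma M$. Let $U_i$ be the union of the active cells of direction $e_i$. Let $A_i\subset U_i$ be the union of their initial segments of length $\min\{|Z|,C_1R\}$. Finally, let
\[
Q=\int_\T\Big(m_v-\sum_i\Phi_i\chi_{U_i}\Big)=\int_\T\Big(m_v-\sum_i\Phi_i\Big)+\sum_i\int_{\T\setminus U_i}\Phi_i\ge0 .
\]
In \eqref{eq:dec} we use \eqref{eq:active} on the active cells and $E_0\ge\sigma M$ on the others. Since $\sigma\le\tau\le J$ and $\Phi_i=0$ a.e.\ on $\{v=0\}$, this gives
\begin{equation}\label{eq:lower}
\Ecal(v)\ge-\gamma\sum_i|A_i|+\mathcal R,\qquad\mathcal R:=\sigma Q+\int(D_\lambda+I_\lambda)\dd\mu .
\end{equation}
Moreover $\sum_i|A_i|\le L^d+\sum_{i<j}|A_i\cap A_j|$. It remains to control the overlaps.

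\begin{proposition}\label{prop:overlap}
If $i\ne j$ and $R^{-4/5}\le\lambda\le R^{-3/4}$, then
\begin{equation}\label{eq:overlap}
|A_i\cap A_j|\le C(\lambda R)^2\,(D_\lambda+I_\lambda+Q).
\end{equation}
\end{proposition}

We first deduce the theorem. In this range $1\le\lambda R\le R^{1/4}$. Since $\gamma=R^{-\beta-1}$ and $\beta\ge1$, we have both
\[
\gamma(\lambda R)^2\le\lambda^{\beta+1}\qquad\text{and}\qquad\gamma(\lambda R)^2\le C\sigma R^{-1/2}.
\]
Average \eqref{eq:overlap} with respect to $\dd\lambda/\lambda$, whose total mass on this range is $\frac1{20}\log R$. As $\lambda^\beta\dd\lambda\le C\dd\mu$ on $(0,1]$, we obtain for large $R$
\[
\gamma\sum_{i<j}|A_i\cap A_j|\le\frac C{\log R}\int(D_\lambda+I_\lambda)\dd\mu+\frac C{\sqrt R}\,\sigma Q\le\frac12\mathcal R .
\]
Together with \eqref{eq:lower}, this gives the required bound in the form
\[
\Ecal(v)\ge-\gamma L^d+\tfrac12\mathcal R .
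\]

Assume now that $\Ecal(v)=-\gamma L^d$. Then $Q=0$, and $D_\lambda=I_\lambda=0$ for a.e.\ $\lambda$. By Lemma \ref{lem:dec}, $v=\sum_ig_i(x_i)$. On almost every line parallel to $e_i$, each endpoint $z$ of a cell satisfies
\[
0=P_iv(z)=\frac\lambda2\int_0^\infty\big(v(z+se_i)+v(z-se_i)\big)e^{-\lambda s}\dd s\qquad\text{for a.e.\ }\lambda .
\]
By uniqueness of the Laplace transform, the slice is odd about $z$.

If $g_i$ is not constant, then $\int\Phi_i>0$, and $Q=0$ forces $|U_i|>0$. So some slice in direction $e_i$ is the odd periodic extension of its restriction to an active cell $Z$. By \eqref{eq:active}, the oscillation of $g_i$ is then at least $1.8$. But the oscillations of $g_1,\dots,g_d$ add up to that of $v$, which is at most $2$. Hence at most one $g_i$ is non-constant, and exactly one because $\Ecal(v)<0$. Thus $u$ is one-dimensional of width $|Z|$, and it attains the optimal energy. This proves Theorem \ref{thm:main}.

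\begin{proof}[Proof of Proposition \ref{prop:overlap}]
We may take $i=1$ and $j=2$. Put $r=3/\lambda$ and $n=\lceil C_1R/r\rceil+1\le C\lambda R$. For large $R$, the number $r$ is large and every active cell is longer than $r+1$. Moreover
\begin{equation}\label{eq:nr}
(n+1)^2/r\le C\lambda^3R^2\le CR^{-1/4}.
\end{equation}

For $x\in A_1\cap A_2$ and $i=1,2$, let $z^i=x-\alpha_ie_i$ be the initial point of the cell of direction $e_i$ that contains $x$. Thus $0<\alpha_i\le C_1R$. Let $A'$ be the set of those $x$ for which $|P_iv(z^i)|\le\frac14$ for both $i$. An active cell violating this bound contributes at least $c/\lambda$ to the sum defining $D_\lambda$, and a length at most $C_1R$ to $A_i$. Therefore
\begin{equation}\label{eq:irregular}
|(A_1\cap A_2)\setminus A'|\le C\lambda R\,D_\lambda .
\end{equation}
Fix $x\in A'$, and choose $y$ uniformly at random in $[0,r)^d$.

\textbf{Step 1: both lines through $x$ carry a jump.} Let $g(s)=\pm v(z^i+se_i)$, with the sign chosen so that $g\ge0.9$ on $[1,r]$. Let $\Theta=\{s\in[-r,0):g(s+r)-g(s)\ge0.3\}$. Then $g\ge0.6$ on $[-r,r]$, except on a set of measure at most $|\Theta|+2$. The kernel of $P$ is bounded by $\frac3{2r}$, and its mass outside $[-r,r]$ is $e^{-3}<0.05$. Hence
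\[
\frac14\ge Pg(0)\ge0.6-1.6\Big(0.05+\frac{3(|\Theta|+2)}{2r}\Big).
\]
This gives $|\Theta|+2\ge0.11r$, so $|\Theta|\ge r/10$.

Exactly one $k\in\{1,\dots,n\}$ satisfies $\alpha_i+y_i-kr\in[-r,0)$, and this number is uniformly distributed in $[-r,0)$. Since $y_1$ and $y_2$ are independent, the following event has probability at least $1/100$:
\begin{equation}\label{eq:jumps}
\max_{1\le k\le n}\big|\Delta_{re_i}v\big(x+(y_i-kr)e_i\big)\big|\ge0.3\qquad\text{for both }i=1\text{ and }i=2 .
\end{equation}

\textbf{Step 2: two jumps force a corner.} Consider the grid $x_{kl}=x+y-kre_1-lre_2$, $0\le k,l\le n$. We claim that \eqref{eq:jumps} implies one of the following:
\begin{enumerate}[(a)]
\item $|v(x_{kl})|<0.9$ for some $k,l$;
\item $|\Delta_{re_2}\Delta_{re_1}v(x_{kl})|\ge0.1$ for some $k,l\ge1$;
\item $|\Delta_{y_i^\perp}\Delta_{re_i}v(x+(y_i-kr)e_i)|\ge0.1$ for some $i\in\{1,2\}$ and $1\le k\le n$.
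\end{enumerate}
Suppose that all three fail, and let $s_{kl}=\pm1$ be the sign of $v(x_{kl})$. As (a) fails, $|s_{kl}-v(x_{kl})|\le0.1$. As (b) fails, the mixed second differences of $s$ are integers of modulus less than $0.5$. They vanish, so $s_{kl}=s'_k+s''_l$. As (c) fails, \eqref{eq:jumps} gives an increment of $v$ of modulus at least $0.2$ along the row $l=0$, and another along the column $k=0$. These increments are changes of sign, so neither $s'$ nor $s''$ is constant. Then $s$ takes at least three values, which is absurd.

\textbf{Step 3: integration in $x$.} Let $\Sigma=\{|v|<0.9\}\setminus\bigcup_{i=1}^dU_i$. On $\Sigma$ the integrand of $Q$ equals $m_v\ge3q(0.9)^2$, so $|\Sigma|\le CQ$.

By \eqref{eq:active}, every other point of $\{|v|<0.9\}$ lies in an active cell, within distance $1$ of one of its endpoints. A segment of length $r$ parallel to $e_i$ meets at most two active cells of direction $e_i$. So these points fill a fraction at most $4d/r$ of any coordinate cube of side $r$. Each $x_{kl}$ is uniformly distributed in such a cube. By \eqref{eq:nr}, the probability that some $x_{kl}$ is one of these points is at most $1/200$.

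Hence, for $x\in A'$, with probability at least $1/200$ either some $x_{kl}$ lies in $\Sigma$, or (b) or (c) holds. On the other hand, for each fixed $y$, the set of $x\in\T$ for which this happens has measure at most $Cn^2(|\Sigma|+I_\lambda)$. This follows from translation invariance, Chebyshev's inequality and \eqref{eq:mixed}. By Fubini's theorem,
\[
|A'|\le Cn^2(Q+I_\lambda).
\]
Adding \eqref{eq:irregular} proves \eqref{eq:overlap}.
\end{proof}

\appendix
\section{The optimal period}\label{app}

This appendix contains the two complements announced in the introduction. By Theorem \ref{thm:main}, the optimal functions are, up to translations and rescaling, the functions $\frac12(1+\bar f(x_i))$ where $f$ is a profile with $E(f)=-\gamma\ell$.

\begin{proposition}\label{prop:unique}
Let $\gamma>0$. Then some profile satisfies $E(f)=-\gamma\ell$. There is $\bar\eps=\bar\eps(d,p)>0$ such that, for $\eps\le\bar\eps$, this profile and its length are unique.
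\end{proposition}

\begin{proof}
\textbf{Step 1: existence.} Lemma \ref{lem:dec}, applied to almost optimal one-dimensional functions, yields profiles with $E_0/\ell\to-\gamma$. By \eqref{eq:active} their lengths eventually lie in $[c_1R,2C_1R]$. The proof of Lemma \ref{lem:energy} replaces them by profiles of the same lengths with $E/\ell\to-\gamma$. Rescaled to $(0,1)$, these are bounded in $W^{1,2}$, and lower semicontinuity gives a profile with $E(f)=-\gamma\ell$.

\textbf{Step 2: the flanks are steep.} Let $E(f)=-\gamma\ell$. By \eqref{eq:energy}, $\max f=1$ and $E_0(f)=E(f)$, so $\eps|f'|\ge q(f)$ a.e. Inequality \eqref{eq:fill} holds for all profiles, and it shows that $f=\tilde f$. So $f$ has absolutely continuous flanks, with $a(0)=0$ and
\begin{equation}\label{eq:slope}
0<a'(t)\le\frac{2\eps}{1-t},\qquad a(t)\le2\log\frac1{1-t}.
\end{equation}
The left flank contributes $3J\int_0^1(\eps/a'+q^2a'/\eps)\dd t$ to $E(f)$. Multiply $a'$ by $1-\eta$ on an arbitrary measurable set, keeping $b$ and $\ell$ fixed, and let $\eta\downarrow0$. Since $E$ cannot decrease, \eqref{eq:dB} gives
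\begin{equation}\label{eq:first}
\frac{3J\eps}{a'(t)^2}\ge2t\int_t^1\!\int e^{-\lambda a(s)}\dd\mu\dd s\qquad\text{for a.e.\ }t .
\end{equation}
By \eqref{eq:slope}, $e^{-\lambda a(s)}\ge(1-s)^{1/2}$ for $\lambda\le\frac14$. Hence $a'\le Ct^{-1/2}(1-t)^{-3/4}$ and $a\le C$. Returning to \eqref{eq:first}, we get $\eps/a'^2\ge ct(1-t)$. Also $\eps/a'^2\ge(1-t)^2/4$ by \eqref{eq:slope}, so $\eps/a'^2\ge c(1-t)$. Using \eqref{eq:slope} once more,
\begin{equation}\label{eq:convex}
a\le C,\qquad \frac\eps{a'^3}\ge\frac c\eps(1-t)^2 .
\end{equation}
The same holds for $b$, and $\ell\ge c_1R$ by \eqref{eq:active}.

\textbf{Step 3: convexity.} Join two optimal triples $(a,b,\ell)$ by a segment. Each of its points defines a profile satisfying \eqref{eq:convex} and $\ell\ge c_1R$. Denote derivatives along the segment by dots, and put $\rho^2=\int_0^1(\dot a^2+\dot b^2)\dd t$. By \eqref{eq:convex} and Hardy's inequality $\int_0^1\dot a^2\le4\int_0^1(1-t)^2\dot a'^2$, the second derivative of the local term is at least $c\rho^2/\eps$.

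The nonlocal term is $-N=\int(T-S)\lambda^{-1}\dd\mu$. From \eqref{eq:ST} we have $|\ddot S|\le C\lambda^2\rho^2$. For $k=0,1,2$, the $k$-th derivatives of $X-1$ and $Y-1$ are bounded by $C\lambda^2e^{C\lambda}\rho^k$. Those of $(e^{\lambda\ell}+1)^{-1}$ and $\lambda(e^{2\lambda\ell}-1)^{-1}$ are bounded by $C|\dot\ell/\ell|^ke^{-3\lambda\ell/4}$. Since $\ell$ is large, the second derivative of $T-4(e^{\lambda\ell}+1)^{-1}$ is therefore bounded by $C\lambda^2e^{-\lambda\ell/2}(\rho^2+\dot\ell^2/\ell^2)$. Finally, $(e^x+1)^{-1}$ has positive second derivative for $x>0$. Integrating in $\lambda$,
\[
\ddot E\ge\Big(\frac c\eps-C\Big)\rho^2+\Big(c-\frac C{\ell^2}\Big)\frac{\dot\ell^2}{\ell^{\beta+2}} .
\]
If the two triples differ and $\eps$ is small, then $E+\gamma\ell$ is strictly convex along the segment and vanishes at both ends. It is then negative in between, contradicting \eqref{eq:gamma}.
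\end{proof}

\begin{remark}\label{rem:range}
Both cases of Theorem \ref{thm:main} occur for arbitrarily small $\tau$ and $\eps$. For $L$-periodic $g$, inequality \eqref{eq:MM} and the Cauchy--Schwarz inequality give
\[
\int_0^L|\Delta_tg|^2\le\min\Big\{|t|,\frac{t^2}{3\eps}\Big\}\int_0^Lm(g,g').
\]
So the nonlocal term is at most $(J_c-c\eps^2)\int_0^Lm(g,g')$. If $\tau\le c\eps^2$, it follows that $\gamma=0$, and there is no optimal period.

On the other hand, fix $\tau$ and $\ell$, and let $f$ have the flanks $a(t)=b(t)=\int_0^t\eps/(q+\eps)$. Then $\int m(f,f')\le4+6\eps$, and $a,b\to0$ uniformly as $\eps\to0$. By \eqref{eq:ST} and \eqref{eq:1d}, $\limsup_{\eps\to0}E(f)\le-4\tau+8J_c(1+\ell)^{-\beta}$, which is negative for large $\ell$. Thus $\gamma>0$ when $\eps$ is small depending on $\tau$.
\end{remark}

\end{document}
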